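\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Large-Average Submatrices of an Arbitrary Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest average of a $k\times k$ submatrix of an $n\times n$ Gaussian
matrix is at most about $\sqrt2\cdot\sqrt{2\ln(n/k)/k}$. The best known
efficient search reaches $4/3$ in place of $\sqrt2$, and this is conjectured
to be the limit for polynomial time. We show that the threshold $4/3$ requires
no randomness in the matrix. When $\ln(n/k)\ll k\ll n$, \emph{every} real
matrix has a $k\times k$ submatrix whose average exceeds the overall mean by
$(4/3-o(1))\sqrt{2\ln(n/k)/k}$ mean absolute deviations, and such a submatrix
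can be found in randomized polynomial time. Thus no matrix of balanced signs
falls more than six percent short of a random one. The result holds uniformly
over all aspect ratios. We obtain the same threshold, measured in standard
deviations, for bipartite graphs of any density down to bounded degree, and a
corresponding bound for matrices having no ANOVA-fit submatrix. A two-sided
version holds for induced subgraphs of an arbitrary graph.
\end{abstract}

\vskip.1in
\noindent Running title: Large-average submatrices without randomness

\section{Introduction}

Sun and Nobel \cite{SN} studied two kinds of distinguished submatrices of a
Gaussian random matrix: those having a large average, and those that are well
fit by a two-way ANOVA model. They showed that the largest square submatrix
with average at least $\tau$ has about $4\tau^{-2}\ln n$ rows. Later work
refined this threshold and identified a second, slightly smaller one, beyond
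which no efficient search is known to succeed. The proofs for both thresholds
rely on the independence of the entries.

This paper considers what is left of the theory when the matrix is arbitrary.
We find that the second threshold survives intact, with its exact constant, as
a deterministic inequality. For instance, if $\tau$ is small and $n$ is large,
then every $n\times n$ matrix with equally many entries $+1$ and $-1$ has a
square submatrix with average at least $\tau$ and nearly
$\frac{32}{9}\tau^{-2}\ln n$ rows. The classical counting argument gives the
constant $2$ here, and random signs show that no constant above $4$ is
possible. The proof is constructive. It yields a polynomial time procedure
whose guarantee on worst-case input equals the best guarantee known on random
input.

\subsection{Null Models and Search Procedures}

Biclustering methods such as that of Shabalin \emph{et al.} \cite{Sh} look for
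large average submatrices and assess them against a null model with
independent ${\cal N}(0,1)$ entries. Under this model, for $k=n^{o(1)}$, the
maximum average of a $k\times k$ submatrix is asymptotic to $2\sqrt{\ln n/k}$;
see Bhamidi, Dey and Nobel \cite{BDN}. Gamarnik and Li \cite{GL} introduced an
incremental greedy procedure, which adds rows and columns alternately and
attains $\frac43\sqrt{2\ln n/k}$. Bhamidi, Gamarnik and Gong \cite{BGG} proved
that no online algorithm does better, and conjectured the same for all
polynomial time algorithms when $k$ grows with $n$.

The analysis of the greedy procedure uses fresh independent entries at every
step. Real data matrices have dependent rows and columns, and one might expect
that a suitable form of dependence could suppress large averages or hide them
from a search. Our results limit both possibilities. They show that a
submatrix whose average lies below the greedy value would have been present,
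and could have been found, however the entries of the matrix were generated.

\subsection{Bipartite Graphs and Discrepancy}

For binary matrices our question is a relaxation of the Zarankiewicz problem,
in which a complete bipartite subgraph is replaced by one that is denser than
its host. The argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} amounts
to choosing the columns at random and keeping the best rows. For a matrix of
signs it gives the average $\sqrt{2\ln(n/k)/k}$. In terms of the size of the
submatrix, this leaves the familiar factor of two between the counting bound
and the random construction. We know of no earlier improvement of the counting
constant for arbitrary matrices. When the excess density is small, our results
reduce the factor from $2$ to $9/8$.

For a set $A$ of vertices in a graph, let
${\rm disc}(A)=e(A)-\frac12\binom{|A|}{2}$. Erd\H{o}s and Spencer
\cite[Theorem 7.1]{ES} showed that every graph on $n$ vertices has a set of at
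most $k$ vertices with $|{\rm disc}(A)|\ge10^{-3}k^{3/2}\sqrt{\ln(5n/k)}$,
provided that $k$ is not too small. This estimate is the basic tool in the
study of quasi-Ramsey numbers \cite{KPPR}. For $k=o(n)$, random graphs show
that the constant cannot exceed $1/2$. We obtain $\sqrt2/3=0.471\ldots$ as
soon as $k\ge(\ln(n/k))^{10}$.

\subsection{Connections with Stochastic Localization}

In an arbitrary matrix, rows that are chosen greedily may have low averages on
all the columns that are chosen later. We therefore keep a probability measure
for each row and column that has yet to be selected. When a column is drawn
from its measure, the measures of the remaining rows are tilted slightly
towards the large entries of that column, and vice versa. The tilts have mean
zero. Consequently the expected entry at the intersection of a row and a
column is essentially unchanged by all other selections, and it increases when
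the first of the two is drawn.

Processes of mean-zero linear tilts come from Eldan's stochastic localization
\cite{E} and the localization schemes of Chen and Eldan \cite{CE}. Ours may
also be viewed as a soft, two-sided form of dependent random choice \cite{FS}.
The alternating schedule, and with it the constant $4/3$, are due to Gamarnik
and Li \cite{GL}. The work here lies in running such a process at the Gaussian
rate with no assumption on the matrix. Each error term is charged to the
average of a submatrix that the procedure can itself exhibit.

\subsection{Overview}

Section \ref{ARB} states the main inequality. Section \ref{ANOVA} relates it
to the ANOVA criterion, and Section \ref{GRAPH} treats binary matrices and
graphs. The search procedure is described in Section \ref{SEARCH}. Proofs are
given in Sections \ref{PLP}--\ref{PG}.

\section{Thresholds and Bounds for Arbitrary Matrices}
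\label{ARB}

Let $X$ be a real $m\times n$ matrix. The rows and columns of a submatrix $U$
need not be contiguous, and $F(U)$ denotes the average of its entries.

\vskip.1in
\noindent{\bf Definition:}
Let $M_{k,l}(X)$ be the maximum of $F(U)$ over the $k\times l$ submatrices of
$X$. The mean and the mean absolute deviation of $X$ are
\[
\bar X=\frac1{mn}\sum_{i,j}X(i,j),\qquad
\Delta(X)=\frac1{mn}\sum_{i,j}|X(i,j)-\bar X| .
\]

\noindent{\bf Definition:}
Let $P$ be the smaller and $Q$ the larger of $k\ln(m/k)$ and $l\ln(n/l)$, and
put
\[
\theta=\sqrt{\frac{2Q}{kl}}\,\Big(1+\frac{P}{3Q}\Big),\qquad
\gamma=\sqrt{\frac{2(P+Q)}{kl}} .
\]
In the square case $m=n$, $k=l$ we have $\theta=\frac43\sqrt{2\ln(n/k)/k}$ and
$\gamma=2\sqrt{\ln(n/k)/k}$.

\vskip.1in
Our bounds are not asymptotic. They hold whenever
\begin{equation}\label{range}
m\ge Ck,\qquad n\ge Cl,\qquad \theta\le 1/C
\end{equation}
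for a sufficiently large constant $C$. In the square case this allows $k$ to
range from a large multiple of $\ln n$ to a small multiple of $n$. Throughout,
$0<\epsilon<1$.

\begin{thm}\label{main}
For every $\epsilon$ there is a constant $C$ such that, under (\ref{range}),
every real $m\times n$ matrix $X$ satisfies
\[
M_{k,l}(X)\ \ge\ \bar X+(1-\epsilon)\,\theta\,\Delta(X).
\]
\end{thm}

To assess the bound, suppose that the entries of $X$ are independent random
signs or standard Gaussians. As $m/k$ and $n/l$ tend to infinity, a union bound
gives $M_{k,l}(X)\le(1+o(1))\gamma$ with probability tending to one. On the
other hand,
\[
\frac{\theta}{\gamma}\ =\ \frac{1+P/(3Q)}{\sqrt{1+P/Q}}
\ \ge\ \frac{2\sqrt2}{3}\ =\ 0.9428\ldots,
\]
with equality when $P=Q$. Random signs have $\Delta(X)=1-o(1)$, so for every
shape Theorem \ref{main} is within six percent of the best possible
inequality. We do not know whether the optimal coefficient is $\theta$,
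$\gamma$, or something in between.

Following \cite{SN}, let $K_\tau(X)$ be the largest $k$ for which
$M_{k,k}(X)\ge\tau$. Applying Theorem \ref{main} with a smaller value of
$\epsilon$, and with $k=l=\lceil(32/9-\epsilon)\tau^{-2}\ln n\rceil$, gives the
following.

\begin{cor}
For every $\epsilon$ there is $\tau_0>0$ with the following property. If
$0<\tau\le\tau_0$ and $n\ge n_0(\epsilon,\tau)$, then every $n\times n$ matrix
with $\bar X=0$ and $\Delta(X)=1$ satisfies
$K_\tau(X)\ge(32/9-\epsilon)\,\tau^{-2}\ln n$.
\end{cor}

\noindent{\bf Remark:}
Conditions like (\ref{range}) are necessary. A balanced matrix of signs
violates the bound when $(1-\epsilon)\theta>1$. A Hadamard matrix with
$\bar X\ge0$ violates it for small $\epsilon$ when $k=l=n/2$, since its
operator norm gives $M_{k,k}(X)\le\sqrt{2/k}<0.91\,\theta$. Moreover,
$\Delta(X)$ cannot in general be replaced by the standard deviation, as one
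sees from a constant matrix with a single very negative entry. The next two
sections give conditions under which a quadratic measure of spread can be
used.

\section{Bounds for Matrices without ANOVA-fit Submatrices}
\label{ANOVA}

\noindent{\bf Definition:}
As in \cite{SN}, for a $k\times l$ submatrix $U$ let
\[
G(U)=\frac{1}{(k-1)(l-1)}\ \min_{a,b}\ \sum_{i,j}\big(U(i,j)-a_i-b_j\big)^2
\]
be the mean squared residual of its two-way ANOVA fit.

\vskip.1in
The two criteria of Sun and Nobel turn out to be linked. A matrix that has no
distinguished submatrix of one kind must have one of the other kind.

\begin{thm}\label{anova}
For every $\epsilon$ and every $\kappa\ge1$ there is a constant $C$ such that
the following holds under (\ref{range}). Suppose that $\sigma>0$, that
$G(U)\ge\sigma^2$ for every $k\times l$ submatrix $U$ of $X$, and that
$\frac1{mn}\sum_{i,j}(X(i,j)-\bar X)^4\le\kappa\sigma^4$. Then
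\[
M_{k,l}(X)\ \ge\ \bar X+(1-\epsilon)\,\theta\,\sigma .
\]
\end{thm}

If $\theta\to0$, a Gaussian matrix satisfies these hypotheses with $\kappa=4$
and $\sigma=1-o(1)$, with probability tending to one. Indeed, there are at most
$e^{2\theta^2kl}$ submatrices, and each has $G(U)\le1-t$ with probability at
most $e^{-t^2(k-1)(l-1)/4}$. Thus Theorem \ref{anova} recovers the
Gamarnik--Li value from two deterministic properties of the matrix.

\section{Bounds for Binary Matrices and Graphs}
\label{GRAPH}

\begin{thm}\label{binary}
For every $\epsilon$ there is a constant $C$ such that the following holds. Let
$X$ be an $m\times n$ matrix of zeros and ones with $\bar X=p\in(0,1)$, and let
$\sigma=\sqrt{p(1-p)}$. If $m\ge Ck$, $n\ge Cl$ and $\theta\le\sigma/C$, then
\[
M_{k,l}(X)\ \ge\ p+(1-\epsilon)\,\theta\,\sigma .
\]
\end{thm}

Bernstein's inequality shows that $\theta$ cannot be replaced by anything
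asymptotically larger than $\gamma$. The theorem covers sparse graphs. Let
$\alpha$ be small and $d$ large compared with $\alpha^{-1}\ln(1/\alpha)$. For
large $n$, every bipartite graph with $n$ vertices on each side and average
degree $d$ has a subgraph with $\lfloor\alpha n\rfloor$ vertices on each side
and average degree at least
$\alpha d+(4/3-\epsilon)\sqrt{2\alpha d\ln(1/\alpha)}$.

All three of the preceding theorems are algorithmic.

\begin{prop}\label{alg}
In Theorems \ref{main}, \ref{anova} and \ref{binary}, a submatrix satisfying
the stated bound can be found, with probability at least $1-e^{-mn}$, by a
randomized algorithm using a number of arithmetic operations polynomial in
$mn$. Here $\epsilon$ and $\kappa$ are fixed, and in Theorem \ref{anova} the
algorithm is given $\sigma$.
\end{prop}

Since Theorem \ref{anova} applies to Gaussian matrices, raising its constant
$4/3$ in Proposition \ref{alg} would disprove the conjecture of \cite{BGG}. If
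that conjecture is true, then the worst-case and the Gaussian search problems
have the same threshold.

For principal submatrices of a symmetric matrix only a two-sided bound can be
expected, because a complete bipartite graph has no induced subgraph of density
much above $1/2$.

\begin{thm}\label{graph}
For every $\epsilon$ there is a constant $C$ such that, if $n\ge Ck$ and
$k\ge(\ln(n/k))^{10}$, then every graph on $n$ vertices has a set $A$ of $k$
vertices with
\[
\Big|\,e(A)-\frac12\binom k2\Big|\ \ge\
(1-\epsilon)\,\frac{\sqrt2}{3}\,k^{3/2}\sqrt{\ln(n/k)} .
\]
\end{thm}

We have not optimized the exponent $10$. Our proof does not reach the range in
which $k$ is of order $\ln n$.

\section{The Search Procedure}
\label{SEARCH}

In this section and the next we assume that $\bar X=0$. Fix $0<\delta\le1/100$
and $B\ge1$. Write $L_1=\ln(m/k)$, $L_2=\ln(n/l)$, $L=\min(L_1,L_2)$ and
$\eta=2e^{-\delta L}$. We assume that
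\begin{equation}\label{small}
e^{-\delta^2L}+8\eta\le\delta,\qquad B\theta\le\delta^3/60,\qquad
\min(k,l)\ge1/\delta .
\end{equation}
As $\theta^2\ge\max(2L_1/l,\,2L_2/k)$, these conditions hold when $m\ge Ck$,
$n\ge Cl$ and $B\theta\le1/C$ for a suitable $C=C(\delta)$.

If one of $y,x$ is a row index and the other a column index, $X(y,x)$ denotes
the corresponding entry. For signed measures $\mu$ and $\nu$ on opposite sides
of the matrix, put $\ip{\mu}{\nu}=\sum_{y,x}\mu(y)\nu(x)X(y,x)$.

\vskip.1in
{\bf Slots.} There are $k'=\lceil(1+\delta)k\rceil$ row slots and
$l'=\lceil(1+\delta)l\rceil$ column slots, so that $k'l'\le(1+2\delta)^2kl$.
For a row slot $v$ let $\Omega_v$ be the set of rows, $k_v=k$ and $L_v=L_1$.
For a column slot let $\Omega_v$ be the set of columns, $k_v=l$ and $L_v=L_2$.
Give the $i$th row slot the time $iL_1$ and the $j$th column slot the time
$jL_2$, and order the slots by time, breaking ties arbitrarily. Write $u\sim v$
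if $u$ and $v$ are of opposite types, and $u\prec v$ if in addition $u$ comes
before $v$. Let $d_v$ be the number of slots $u\prec v$, and set
\begin{equation}\label{beta}
\beta_v=\min\Big\{\theta/\delta,\ (1-3\delta)\sqrt{2L_v/d_v}\,\Big\},
\end{equation}
where the second term is infinite if $d_v=0$.

Each slot $v$ carries a probability measure $\mu_v$ on $\Omega_v$, which is
uniform at the start. An index $x$ is \emph{live} for $v$ if
$\mu_v(x)\le e^{-\delta L_v}/k_v$. Let $\rho_v$ be the restriction of $\mu_v$
to its live indices, without normalization.

\vskip.1in
{\bf Steps.} The slots are filled in order. Step $u$ is as follows.
\begin{enumerate}
\item Let $\lambda_u$ be $\mu_u$ conditioned on the indices of $\Omega_u$ that
have not yet been used.
\item For each $v\succ u$ choose a \emph{guide}
$g:\Omega_u\times\Omega_v\to[-B,B]$ such that $\|g(\cdot,x)\|\le1$ for every
$x$. Norms and inner products $(\cdot\,,\cdot)$ here are those of
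$L^2(\lambda_u)$. Define
\[
r(x)=(g(\cdot,x),1),\qquad
b(y)=\frac{\sum_x\rho_v(x)\,(g(y,x)-r(x))}{\sum_x\rho_v(x)},\qquad
c(x)=\frac{(g(\cdot,x),b)+\delta^2}{\|b\|^2+\delta^2},
\]
with $b=0$ if $\rho_v=0$, and let
\[
h_v(y,x)=\big(g(y,x)-r(x)-c(x)b(y)\big)\,I\{x\mbox{ is live for }v\}.
\]
\item Draw $z_u$ from $\lambda_u$. Replace $\mu_u$ by the point mass at $z_u$,
and for each $v\succ u$ replace $\mu_v(x)$ by
$\mu_v(x)\,(1+\beta_vh_v(z_u,x))$.
\end{enumerate}

For Theorem \ref{main} the guide will be the sign of $X$. Ordinary centering of
its rows and columns could increase $\|g(\cdot,x)\|$ by a constant factor for
some $x$. The ridge regression coefficient $c(x)$ prevents this.

\begin{lem}\label{center}
We have $|r|\le1$, $|b|\le2B$, $|c|\le1/\delta$ and $|\beta_vh_v|\le\delta$.
Moreover, for all $x$ and $y$,
\[
\sum_{y'}\lambda_u(y')h_v(y',x)=0,\qquad
\sum_{x'}\mu_v(x')h_v(y,x')=0,\qquad
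\|h_v(\cdot,x)\|\le1+\delta/2 .
\]
\end{lem}

Thus, until slot $v$ is filled, $\mu_v$ is a martingale with values in the
probability measures. The next lemma says that it stays spread out and that
almost all of its mass stays live.

\begin{lem}\label{spread}
The following hold at all times up to the start of step $v$.
\begin{itemize}
\item[(a)] Every atom of $\mu_v$ is at most $\eta/k_v$. Hence the used indices
have mass at most $2\eta$, and $\lambda_v\le2\mu_v$.
\item[(b)] The expected $\mu_v$-mass of the indices that are not live is at
most $e^{-\delta^2L}$.
\item[(c)] If $u\prec v$, then at the start of step $u$, for all
$y\in\Omega_u$ and $x\in\Omega_v$,
\[
E\,\mu_u(y)\mu_v(x)=\frac1{mn},\qquad
E\,\lambda_u(y)\rho_v(x)\ge\frac{1-\delta}{mn}.
\]
\end{itemize}
\end{lem}

{\bf Tests.} A pair $(\mu,\nu)$ of probability measures on the rows and the
columns is \emph{admissible} if their atoms are at most $1/k$ and $1/l$,
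respectively. Such measures are mixtures of uniform measures on sets of sizes
$k$ and $l$. To \emph{test} the pair, take the $k$ rows with the largest
$\nu$-averages, and then the $l$ columns with the largest averages over these
rows. This gives a $k\times l$ submatrix with average at least
$\ip{\mu}{\nu}$. The procedure tests the following pairs, where measures
belonging to a step are taken at its start.
\begin{itemize}
\item[(T1)] The pair of uniform measures, and the pair of uniform measures on
the $k'$ rows and $l'$ columns that are finally selected.
\item[(T2)] At step $u$, the pair consisting of
$\mu_u^*=\mu_u+(\mu_u-\lambda_u)/\delta$ and the average $q_u$ of the measures
$\mu_v$ over all $v\sim u$.
\item[(T3)] At step $u$, for each $v\succ u$, the four pairs obtained by
normalizing $(3\pm\phi)\mu_u$ and $(3\pm\psi)\mu_v$. With
$\chi=\lambda_u/\mu_u$, and $J$ the indicator of the live indices of $v$, this
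is done for each $(\phi,\psi)$ in the list
\[
\Big(\frac\chi2,\,1\Big),\quad \Big(\frac\chi2,\,rJ\Big),\quad
\Big(\frac{\chi b}{4B},\,\delta cJ\Big),\quad
\Big(\frac\chi2,\ {\rm sign}\sum_y\lambda_u(y)X(y,\cdot)\Big).
\]
\end{itemize}
The output is the best submatrix produced by any test. Let $V$ be its average
and $a=EV$. By (T1), $0\le V\le M_{k,l}(X)$.

\begin{lem}\label{tests}
All the pairs above are admissible. For each $(\phi,\psi)$ in (T3) and each
step $u$,
\begin{align}
E\,|\ip{\phi\mu_u}{\psi\mu_v}|&\le10\,a,\label{cut}\\
\ip{\lambda_u-\mu_u}{q_u}&\ge\delta\,\big(\ip{\mu_u}{q_u}-V\big).\label{coll}
\end{align}
\end{lem}

Theorems \ref{main}--\ref{binary} all follow from the next result.

\begin{prop}\label{core}
Assume (\ref{small}). Let $s\ge0$ be such that, whenever $u\prec v$, the guide
chosen for $v$ at step $u$ satisfies
\begin{equation}\label{guide}
E\sum_{y,x}\lambda_u(y)\rho_v(x)\,g(y,x)X(y,x)\ \ge\ s .
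\end{equation}
Then $a\ge(1-31\delta)\,\theta s$.
\end{prop}

\section{Proof of Lemmas \ref{center}--\ref{tests} and Proposition \ref{core}}
\label{PLP}

\noindent{\bf Proof of Lemma \ref{center}:}
The Cauchy--Schwarz inequality gives $|r|\le1$, hence $|b|\le2B$, and also
\[
|c|\ \le\ \frac{\|b\|}{\|b\|^2+\delta^2}+1\ \le\ \frac1{2\delta}+1
\ \le\ \frac1\delta .
\]
Therefore $|h_v|\le3B/\delta$ and $|\beta_vh_v|\le3B\theta/\delta^2\le\delta$.

For the remaining claims we may assume $\rho_v\ne0$. The first identity holds
because $(b,1)=0$. For the same reason the $\rho_v$-weighted average of
$(g(\cdot,x),b)$ equals $\|b\|^2$. Thus the weighted average of $c$ is one,
which gives the second identity. Finally, for live $x$ and
$f=g(\cdot,x)-r(x)$,
\[
h_v(\cdot,x)=\Big[f-\frac{(f,b)}{\|b\|^2+\delta^2}\,b\Big]
-\frac{\delta^2}{\|b\|^2+\delta^2}\,b .
\]
The bracket is obtained from $f$ by shrinking its component along $b$, so its
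norm is at most $\|f\|\le1$. The last term has norm at most $\delta/2$.
\qed

\vskip.15in
\noindent{\bf Proof of Lemma \ref{spread}:}
Initially every index is live. Only live indices are updated, and an update at
most doubles their mass. Fewer than $2k_v$ indices of $\Omega_v$ are ever used.
This proves (a).

Let $f_v=|\Omega_v|\,\mu_v$, so that $x$ is live exactly when
$f_v(x)\le e^{(1-\delta)L_v}$. If $\xi$ has mean zero and $|\xi|\le\delta$,
then Taylor's theorem gives
\[
E(1+\xi)^{1+\delta}\ \le\ 1+\frac{\delta(1+\delta)}{2(1-\delta)}\,E\xi^2 .
\]
By Lemma \ref{center}, each update of $\mu_v$ therefore multiplies
$f_v(x)^{1+\delta}$, in conditional expectation, by at most
\[
\exp\Big\{\frac{\delta(1+\delta)(1+\delta/2)^2}{1-\delta}\cdot
\frac{\beta_v^2}{2}\Big\}.
\]
There are at most $d_v$ updates, and $d_v\beta_v^2/2\le(1-3\delta)^2L_v$. Since
$(1+\delta)(1+\delta/2)^2(1-3\delta)^2\le(1-\delta)(1-2\delta)$ for
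$\delta\le1/100$, we obtain
\begin{equation}\label{moment}
E\,f_v(x)^{1+\delta}\le e^{\delta(1-2\delta)L_v},\qquad\mbox{and hence}\qquad
E\big[f_v(x)\,I\{x\mbox{ not live}\}\big]\le e^{-\delta^2L_v}.
\end{equation}
Averaging over $x$ proves (b).

Now let $u\prec v$. As $u$ and $v$ have opposite types, each step before $u$
updates only one of $\mu_u$ and $\mu_v$. It follows that $Z=f_u(y)f_v(x)$ is a
martingale up to the start of step $u$, which is the first claim in (c). It
also follows that both bounds in (\ref{moment}) remain valid with a factor
$f_u(y)$ inside the expectation. Next, each earlier slot of the same type as
$u$ selects $y$ with conditional probability at most $2\eta/k_u$, and its step
at most doubles $Z$. Summing over fewer than $2k_u$ slots and using the
martingale property, we find that $E[Z\,I\{y\mbox{ used}\}]\le8\eta$. Since
$\lambda_u(y)\ge\mu_u(y)$ for unused $y$,
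\[
mn\,E\,\lambda_u(y)\rho_v(x)\ \ge\ 1-e^{-\delta^2L}-8\eta\ \ge\ 1-\delta .
\]
This completes the proof. \qed

\vskip.15in
\noindent{\bf Proof of Lemma \ref{tests}:}
The pairs in (T1) are clearly admissible. For (T2), suppose that $u$ is a row
slot; the other case is symmetric. Let $\pi\le2\eta\le\delta/4$ be the
$\mu_u$-mass of the used rows. Then $\mu_u^*=(1+1/\delta)\mu_u$ on the used
rows, and $\mu_u^*=(1-\frac{\pi}{\delta(1-\pi)})\mu_u$ on the others. Thus
$\mu_u^*$ is a probability measure with atoms at most $1/k$. The filled column
slots carry point masses at distinct columns, so the atoms of $q_u$ are at most
$(1+2\eta)/l'\le1/l$. Hence the pair is admissible, and rearranging
$\ip{\mu_u^*}{q_u}\le V$ gives (\ref{coll}).

In (T3) we have $|\phi|,|\psi|\le1$. The normalized measures are therefore at
most $2\mu_u$ and $2\mu_v$, and the pairs are admissible. Let
$[\cdot\,,\cdot]$ be the bilinear form of the matrix with entries $V-X(y,x)$.
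It is nonnegative on every tested pair. Adding two of the four inequalities
$[(3\pm\phi)\mu_u,(3\pm\psi)\mu_v]\ge0$ in which both signs are reversed
cancels the linear terms, and so
\[
\big|[\phi\mu_u,\psi\mu_v]\big|\ \le\ 9\,[\mu_u,\mu_v]
\ =\ 9V-9\ip{\mu_u}{\mu_v}.
\]
Consequently $|\ip{\phi\mu_u}{\psi\mu_v}|\le10V-9\ip{\mu_u}{\mu_v}$. By Lemma
\ref{spread}(c), $E\ip{\mu_u}{\mu_v}=\bar X=0$, and (\ref{cut}) follows.
\qed

\vskip.15in
\noindent{\bf Proof of Proposition \ref{core}:}
For $u\prec v$ define, with all quantities taken at step $u$,
\[
\Gamma_{uv}=E\sum_{y,x}\lambda_u(y)\mu_v(x)\,h_v(y,x)X(y,x),
\qquad\mbox{and let}\qquad
\Gamma=\sum_{u\prec v}\beta_v\Gamma_{uv}.
\]
We bound $\Gamma$ from above in terms of $a$, and from below in terms of $s$.

For the upper bound, consider $\Phi=\sum_{u\prec v}\ip{\mu_u}{\mu_v}$, a sum of
$k'l'$ terms. Initially $\Phi=0$. At the end $\Phi$ is the sum of the entries
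of the selected $k'\times l'$ submatrix, which is at most $k'l'V$ by (T1).
During step $u$ the terms not involving $u$ have increments of mean zero. Hence
the expected increment of $\Phi$ is
\[
E\sum_{v\sim u}\ip{\lambda_u-\mu_u}{\mu_v}+\sum_{v\succ u}\beta_v\Gamma_{uv}
\ \ge\
\delta\sum_{v\sim u}\big(E\ip{\mu_u}{\mu_v}-a\big)
+\sum_{v\succ u}\beta_v\Gamma_{uv},
\]
where we have used (\ref{coll}). If $v\succ u$, then $E\ip{\mu_u}{\mu_v}=0$ at
the start of step $u$. If $v\prec u$, then $\ip{\mu_u}{\mu_v}$ is a martingale
between the end of step $v$ and the start of step $u$. Its expectation is
therefore $\beta_u\Gamma_{vu}$ plus the value of $E\ip{\lambda_v}{\mu_u}$ at
the start of step $v$. The latter is at least $-20a$, by (\ref{cut}) for the
first pair in (T3). Summing over all steps gives
$k'l'a\ge(1+\delta)\Gamma-22\delta\,k'l'a$. As $a\ge0$, it follows that
\begin{equation}\label{upper}
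\Gamma\ \le\ (1+22\delta)\,k'l'a .
\end{equation}

For the lower bound, note that $\Gamma_{uv}$ is the left side of (\ref{guide})
minus $E\ip{\lambda_u}{r\rho_v}$ and $E\ip{b\lambda_u}{c\rho_v}$. By
(\ref{cut}) for the second and third pairs in (T3), these two terms are at most
$20a$ and $40Ba/\delta$ in absolute value. Since $\beta_v\le\theta/\delta$ and
$60B\theta/\delta^2\le\delta$,
\begin{equation}\label{lower}
\Gamma\ \ge\ s\sum_v\beta_vd_v-\delta\,k'l'a .
\end{equation}

It remains to estimate $\sum_v\beta_vd_v$. The inequality
$\sqrt{2L_vd_v}\le\theta d_v/\delta+\delta L_v/(2\theta)$ shows that
\begin{equation}\label{amgm}
\beta_vd_v\ \ge\ (1-3\delta)\sqrt{2L_vd_v}-\frac{\delta L_v}{2\theta}.
\end{equation}
The $i$th row slot has $d_v\ge\min(l,\,iL_1/L_2)-1$. As $\sqrt{2L_1}\le L_1$,
the sum of $\sqrt{2L_vd_v}$ over the first $k$ row slots is at least
\[
\sqrt{\frac{2}{L_1L_2}}\int_0^{kL_1}\sqrt{\min(t,\,lL_2)}\,dt\ -\ kL_1 .
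\]
The symmetric bound holds for the first $l$ column slots. The two integrals add
up to $\frac43P^{3/2}+\sqrt P\,(Q-P)=\sqrt P\,(Q+P/3)$, and $L_1L_2=PQ/(kl)$.
Thus the two bounds add up to $kl\theta-(P+Q)$. We discard the remaining slots
and use $P+Q\le kl\theta^2$ to obtain
\[
\sum_v\beta_vd_v\ \ge\
(1-3\delta)kl\theta-(P+Q)\Big(1+\frac{\delta}{2\theta}\Big)
\ \ge\ (1-4\delta)\,kl\theta .
\]
Together with (\ref{upper}) and (\ref{lower}), this gives
$(1+23\delta)(1+2\delta)^2a\ge(1-4\delta)\theta s$, and the proposition
follows. \qed

\section{Proof of Theorems \ref{main}--\ref{binary} and Proposition \ref{alg}}

Let $\delta=\epsilon/100$. In each case we subtract $\bar X$ from every entry,
choose the guides, and verify (\ref{guide}). The theorem then follows from
Proposition \ref{core}, since $M_{k,l}(X)\ge a$.

\vskip.15in
\noindent{\bf Proof of Theorem \ref{main}:}
Take $g={\rm sign}\,X$ and $B=1$. By Lemma \ref{spread}(c), condition
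(\ref{guide}) holds with $s=(1-\delta)\Delta(X)$. Hence
$a\ge(1-32\delta)\,\theta\Delta(X)$. \qed

\vskip.15in
\noindent{\bf Proof of Theorem \ref{anova}:}
Rescale so that $\sigma=1$. Let $B=\sqrt{2\kappa}/\delta$, and let $T$ be
obtained by clipping the entries of $X$ to $[-B,B]$. At step $u$ put
$t(x)=\|T(\cdot,x)\|$ and $g(y,x)=T(y,x)/\max(1,t(x))$. Since $TX\ge T^2$
entrywise,
\begin{equation}\label{tx}
\sum_y\lambda_u(y)g(y,x)X(y,x)\ \ge\ \min(t(x),t(x)^2)\ \ge\ 1-2(1-t(x))_+ .
\end{equation}
The mean square of the entries of any $k\times l$ submatrix $U$ is at least
$(1-\frac1k)(1-\frac1l)G(U)\ge(1-\delta)^2$. The same lower bound then holds
under every admissible pair of measures. As the atoms of $\lambda_u$ are at
most $1/k_u$, fewer than $k_v$ indices $x$ can have
$\|X(\cdot,x)\|<1-\delta$, and their total $\mu_v$-mass is at most
$\eta\le\delta$. For every other $x$ we have
$(1-t(x))_+\le\delta+\|(X-T)(\cdot,x)\|$. By Jensen's inequality and Lemma
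\ref{spread},
\[
E\sum_x\mu_v(x)\,\|(X-T)(\cdot,x)\|\ \le\
\Big(\frac{2}{mn}\sum_{i,j}\frac{X(i,j)^4}{B^2}\Big)^{1/2}\ \le\ \delta .
\]
The expected mass of $\rho_v$ is at least $1-\delta$. Integrating (\ref{tx})
against $\rho_v$ therefore gives (\ref{guide}) with $s=1-7\delta$, and
$a\ge(1-38\delta)\theta$. \qed

\vskip.15in
\noindent{\bf Proof of Theorem \ref{binary}:}
Replace $X$ by $(X-p)/\sigma$ and let $B=1/\sigma$. The entries now satisfy
$|X|\le B$ and $X^2=1+(1-2p)BX$. At step $u$ put $t(x)=\|X(\cdot,x)\|$ and
$g(y,x)=X(y,x)/\max(1,t(x))$. Then
\[
\sum_y\lambda_u(y)g(y,x)X(y,x)\ \ge\ \min(1,t(x)^2)
\ \ge\ 1-B\,\Big|\sum_y\lambda_u(y)X(y,x)\Big| .
\]
By (\ref{cut}) for the fourth pair in (T3), the left side of (\ref{guide}) is
at least $1-\delta-20Ba$. If $a<\theta$, this is at least $1-2\delta$ by
(\ref{small}). In either case $a\ge(1-33\delta)\theta$. \qed

\vskip.15in
\noindent{\bf Proof of Proposition \ref{alg}:}
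With the normalizations above, let $s_0=\Delta(X)$ for Theorem \ref{main} and
$s_0=1$ otherwise. Put $\kappa=1$ for Theorems \ref{main} and \ref{binary}. We
have shown that $EV\ge(1-\epsilon/2)\theta s_0$, and in each case
$0\le V\le\max|X(i,j)|\le\kappa mn\,s_0$. Hence a single run achieves
$V\ge(1-\epsilon)\theta s_0$ with probability at least
$\epsilon\theta/(2\kappa mn)$, where $\theta\ge1/n$. A run consists of $O(kl)$
updates and tests, each taking $O(mn)$ operations. The best of polynomially
many independent runs has the required property. \qed

\section{Proof of Theorem \ref{graph}}
\label{PG}

Let $X$ be the symmetric matrix with entries $+1$ on edges, $-1$ on non-edges
and $0$ on the diagonal. Put $L=\ln(n/k)$, $\theta=\frac43\sqrt{2L/k}$ and
$\delta=\epsilon/100$. For a set $A$ of $k$ vertices let $F(A)$ be the average
of $X$ over $A\times A$. Then ${\rm disc}(A)=k^2F(A)/4$, so we must find $A$
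with $|F(A)|\ge(1-\epsilon)\theta$. We may assume that $|F(A)|\le\theta$ for
every $A$. Implied constants below depend only on $\delta$. Note that
\[
k\theta^2=O(L),\qquad 1/k\le\theta\le2L^{-9/2},
\]
and that (\ref{small}) holds with $B=1$ when $C$ is large.

The new difficulty is that each selected vertex tilts the measures at both ends
of a future edge. This creates a drift proportional to a signed density of
triangles. We run the procedure twice, once seeking a dense set and once a
sparse set, and show that the drift is nearly the same in the two runs.

\vskip.1in
{\bf Preliminary bounds.}
For a signed measure $\mu$ on the vertices let
$\|\mu\|_*=\max(\|\mu\|_1,\,k\|\mu\|_\infty)$. We claim that
\begin{equation}\label{star}
|\ip{\mu}{\nu}|=O\big(\theta\,\|\mu\|_*\|\nu\|_*\big).
\end{equation}
Suppose first that $\mu$ is a probability measure with atoms at most $1/k$.
We round $p=k\mu$ to the indicator of a random $k$-set by randomized pipage
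rounding (\emph{cf.}\ \cite{AS}). Repeatedly choose two fractional coordinates
and change them by $\xi$ and $-\xi$, where $\xi$ has mean zero, keeps both
coordinates in $[0,1]$, and makes one of them an integer. In expectation such a
step changes $\ip pp$ by at most $2E\xi^2$, and it increases $\sum_ip_i^2$ by
exactly $2E\xi^2$. The latter sum never exceeds $k$, and therefore
$|\ip\mu\mu|\le\theta+1/k\le2\theta$. Applying this also to $(\mu+\nu)/2$ gives
$|\ip\mu\nu|\le6\theta$ for any two such measures. Now let $\mu\ge0$ have mass
$w$ and $\|\mu\|_*\le1$, and let $\upsilon$ be uniform. Then $\upsilon$ and
$(\mu+(2-w)\upsilon)/2$ are probability measures with atoms at most $1/k$, and
$\mu$ is a bounded linear combination of them. Splitting signed measures into
their positive and negative parts proves (\ref{star}).

Define the triangle form
\[
t(\nu_1,\nu_2,\nu_3)=\sum_{x,y,z}\nu_1(x)\nu_2(y)\nu_3(z)\,X(x,y)X(y,z)X(z,x).
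\]
It is symmetric in its arguments. Fixing $x$ and applying (\ref{star}) gives
\begin{equation}\label{tri}
|t(\nu_1,\nu_2,\nu_3)|=O\big(\theta\,\|\nu_1\|_1\|\nu_2\|_*\|\nu_3\|_*\big).
\end{equation}

Call a function $f$ on a product of two probability spaces \emph{small} if
$f=O(1)$ and $E\,\phi(x)\psi(y)f(x,y)=O(\theta)$ whenever $|\phi|,|\psi|\le1$.
By (\ref{star}), $X$ is small for any two probability measures with atoms at
most $1/k$.

\begin{lem}\label{comp}
If $f$ and $f'$ are small, then their composition
$K(x,z)=E_y\,f(x,y)f'(y,z)$ satisfies $\|K\|_2=O(\theta^{3/4})$.
\end{lem}

\noindent{\bf Proof:}
For each $x$, the smallness of $f'$ gives $E_z|K(x,z)|=O(\theta)$. As $K$ is
bounded, $\|K(x,\cdot)\|_2=O(\theta^{1/2})$. We next use Grothendieck's
inequality (see \cite{AN}): if $|\sum a_{xy}\phi_x\psi_y|\le A$ for all scalars
$\phi_x,\psi_y\in[-1,1]$, then $|\sum a_{xy}(p_x,q_y)|\le2A$ for all vectors
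$p_x,q_y$ in the unit ball of a real Hilbert space. Taking $p_x$ to be a unit
vector in the direction of $K(x,\cdot)$, we obtain
\[
E_x\|K(x,\cdot)\|_2=E_{x,y}\,f(x,y)\,(p_x,f'(y,\cdot))=O(\theta).
\]
Multiplying the two estimates gives $\|K\|_2^2=O(\theta^{3/2})$. \qed

\vskip.1in
{\bf The two runs.}
Fix $s\in\{+1,-1\}$. Carry out the steps of Section \ref{SEARCH}, without
tests, on slots $1,\ldots,k$. Every $\Omega_v$ is now the vertex set, $k_v=k$,
$L_v=L$, and $u\prec v$ means $u<v$. Thus $d_v=v-1$, and $\beta_v=O(\theta)$ is
given by (\ref{beta}). The guide is always $g=sX$. Lemma \ref{center} and parts
(a) and (b) of Lemma \ref{spread} remain valid, as their proofs did not use the
two types of slots. Put $\omega=e^{-\delta^2L}+\eta$.

At step $u$ write $h_v(z,x)=sX(z,x)J_v(x)+e_v(z,x)$, where $J_v$ indicates the
live indices of $v$. By (\ref{star}), both $\sum_x\mu_v(x)|r(x)|$ and
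$\|\rho_v\|_1\sum_z\lambda_u(z)|b(z)|$ are $O(\theta)$. Under
$\lambda_u\otimes\mu_v$ we therefore have
\begin{equation}\label{ev}
e_v=O(1),\qquad \|e_v\|_1=O(\theta),\qquad \|e_v\|_2=O(\theta^{1/2}).
\end{equation}
In particular $h_v$ is small.

Let $t_0=t(\upsilon,\upsilon,\upsilon)$. We first show that for $u<v<w$, at the
start of step $u$,
\begin{equation}\label{cons}
E\,t(\mu_u,\mu_v,\mu_w)=t_0+O(L\theta^{3/2}).
\end{equation}
Consider an earlier step, and expand the product of the three factors
$1+\beta h$ by which it multiplies these measures. The linear terms have mean
zero, and the cubic term is $O(\theta^4)$ by (\ref{tri}). The conditional mean
of the quadratic term belonging to $u$ and $v$ is
\[
\beta_u\beta_v\sum_{x,y}\mu_u(x)\mu_v(y)\,X(x,y)K(x,y)K'(x,y).
\]
Here $K$ is the composition of $h_u$ and $h_v$ over the vertex being drawn, and
$K'$ is the composition of $X$ with itself over $\mu_w$. By Lemma \ref{comp}
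and the Cauchy--Schwarz inequality, this term is
$O(\theta^2\cdot\theta^{3/2})$. The same holds for the other two quadratic
terms. Summing over at most $k$ steps proves (\ref{cons}).

Now fix $v<w$ and follow $\ip{\mu_v}{\mu_w}$, which starts at $\bar X$ and ends
at $X(z_v,z_w)$.

\emph{At a step $u<v$}, its conditional expected increment is
$\beta_v\beta_w$ times
\[
\sum_{z,x,y}\lambda_u(z)\mu_v(x)\mu_w(y)\,h_v(z,x)h_w(z,y)X(x,y).
\]
The contribution of $e_v$ to this sum is the inner product of $e_v$ with the
composition of $h_w$ and $X$. It is $O(\theta^{5/4})$ by (\ref{ev}) and Lemma
\ref{comp}. Once $e_v$ is removed, $e_w$ can be removed in the same way. Since
$s^2=1$, what remains is $t(\lambda_u,\rho_v,\rho_w)$. By (\ref{tri}) and Lemma
\ref{spread}, this differs from $t(\mu_u,\mu_v,\mu_w)$ by $O(\omega\theta)$ in
expectation. In view of (\ref{cons}), the expected increment is
\[
\beta_v\beta_w\,t_0+O\big(\theta^3(L\theta^{1/2}+\theta^{1/4}+\omega)\big).
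\]

\emph{At step $v$}, the conditional expected increment is
\[
\ip{\lambda_v-\mu_v}{\mu_w}
+\beta_w\sum_{z,y}\lambda_v(z)\mu_w(y)\,h_w(z,y)X(z,y).
\]
The first term is $O(\eta\theta)$, because $\|\lambda_v-\mu_v\|_*=O(\eta)$. In
the second, $X^2=1$ off the diagonal, and the diagonal has mass at most $1/k$.
By (\ref{ev}) and Lemma \ref{spread}(b), the expected increment is
$s\beta_w+O(\theta(\omega+\theta))$.

\emph{Between steps $v$ and $w$} the increments have mean zero.

\emph{At step $w$} we sum over $v<w$. The total conditional expected increment
is $\ip{\lambda_w-\mu_w}{\nu}$, where $\nu$ is counting measure on the distinct
vertices $z_1,\ldots,z_{w-1}$. As $\|\nu\|_*\le k$, this is $O(k\eta\theta)$.

\vskip.1in
Let $A_s=\{z_1,\ldots,z_k\}$. Adding all the increments, we arrive at
\begin{align*}
\frac{k^2}{2}\,E\,F(A_s)\ =\ &\binom k2\bar X+t_0\sum_{u<v<w}\beta_v\beta_w
+s\sum_w\beta_wd_w\\
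&+O\Big(k^2\theta\,\big(L^2\theta^{1/2}+L\theta^{1/4}+L\omega\big)\Big).
\end{align*}
The first two terms on the right do not depend on $s$. Since
$\theta\le2L^{-9/2}$, the error term is at most $\delta k^2\theta/2$ in
absolute value when $C$ is large. By (\ref{amgm}) and the identity
$kL=\frac9{32}k^2\theta^2$,
\[
\sum_w\beta_wd_w\ \ge\ (1-3\delta)\,\frac23\sqrt{2L}\,k^{3/2}
-kL\Big(1+\frac{\delta}{2\theta}\Big)\ \ge\ (1-4\delta)\,\frac{k^2\theta}{2}.
\]
Subtracting the two runs gives
$E\,F(A_{+1})-E\,F(A_{-1})\ge2(1-5\delta)\theta$. Hence some set $A$ of $k$
vertices has $|F(A)|\ge(1-5\delta)\theta\ge(1-\epsilon)\theta$, as required.
\qed

\end{document}
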